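\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{notation}{Notation}

\def\h{\mathcal H}
\def\P{\mathcal P}
\def\F{\mathcal F}
\def\EG{\mathrm{EG}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}
\title{Avoiding long Berge cycles: exact bounds for all $n$ when\\ $r+1\le k\le r+3$, and the $2$-connected case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many hyperedges can an $n$-vertex $r$-uniform hypergraph have if all its Berge cycles are shorter than $k$? We answer this for every $n$ when $r+1\le k\le r+3$. For $k=r+3$ this proves a conjecture of F\"uredi, Kostochka and Luo, including its description of the extremal hypergraphs. Together with earlier work, it gives the answer for all $n$, $r\ge3$ and $k\ge4$. We also show that for $5\le k\le 2r$ a $2$-connected hypergraph of this kind has at most $\floor{\frac{k-1}{2}}\frac{n-2}{r-1}+O_r(1)$ hyperedges. This is best possible up to the additive constant, and answers asymptotically a question of Zhao, Gerbner and Zhou.
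\end{abstract}

An \emph{$r$-graph} $\h$ consists of a vertex set $V(\h)$ and a set $E(\h)$ of $r$-element subsets of it, called hyperedges. There are no repeated hyperedges, and $r\ge3$ throughout. We put $e(\h)=|E(\h)|$.

\begin{defi}
The \emph{incidence graph} $\Gamma$ of $\h$ is the bipartite graph on $V(\h)\cup E(\h)$ in which each hyperedge is joined to the vertices it contains. The vertices of $\Gamma$ are called \emph{nodes}. By the \emph{length} of a path or cycle of $\Gamma$ we always mean the number of hyperedges on it. A \emph{Berge cycle} is a cycle of $\Gamma$, and a \emph{Berge path} is a path of $\Gamma$ with both ends in $V(\h)$. We call $\h$ \emph{$2$-connected} if $\Gamma$ is $2$-connected.
\end{defi}

\begin{notation}
We write $c(\h)$ for the greatest length of a Berge cycle, or $0$ if there is none, and $\EG_r(n,k)$ for the maximum of $e(\h)$ over $n$-vertex $r$-graphs with $c(\h)<k$. For $S\subseteq V(\h)$, let $N(S)$ be the set of hyperedges meeting $S$. The $r$-graph $\h[S]$ consists of the hyperedges inside $S$, and $\h-S=\h[V(\h)\setminus S]$.

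A \emph{clique} is a vertex set all of whose $r$-subsets are hyperedges. A family of subsets of $V(\h)$ is a \emph{forest} if its incidence graph is acyclic. A vertex lying in no member counts as a component of the forest.
\end{notation}

\section{Background and our results}

Erd\H{o}s and Gallai \cite{EG} bounded the size of a graph without long cycles. F\"uredi, Kostochka and Luo \cite{FKL1} proved a hypergraph version for $k\ge r+3$, which is sharp when $k-2$ divides $n-1$. Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins and Zamora then treated the next two values of $k$.

\begin{thm}[Ergemlidze et al.\ \cite{EGMSTZ}]\label{source}
We have $\EG_r(n,r+1)\le n-1$ and $\EG_r(n,r+2)\le\frac{r+1}{r}(n-1)$.
\end{thm}

They also described the cases of equality, which occur only when $r$ divides $n-1$. Values for every $n$ are known on both sides of the range $r+1\le k\le r+3$. For $k\ge r+2$, write $n=p(k-2)+m$ with $1\le m\le k-2$, and let
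\[
f_r(n,k)=p\binom{k-1}{r}+\begin{cases}m-1&\text{if } m\le r,\\ \binom mr&\text{if } m\ge r+1.\end{cases}
\]

\begin{thm}[F\"uredi, Kostochka, Luo \cite{FKL2}]\label{FKL}
If $n\ge k\ge r+4$, then $\EG_r(n,k)=f_r(n,k)$.
\end{thm}

\begin{thm}[Gy\H{o}ri, Lemons, Salia, Zamora \cite{GLSZ}]\label{GLSZ}
If $4\le k<r$, then $\EG_r(n,k)$ equals $(k-1)\floor{\frac{n-1}r}$, increased by $1$ when $r$ divides $n$. Moreover, $\EG_r(n,r)=\max\{(r-1)\floor{\frac{n-1}r},\,n-r+1\}$.
\end{thm}

F\"uredi, Kostochka and Luo \cite{FKL2} also found the extremal hypergraphs in Theorem \ref{FKL}, and conjectured that their results remain true for $k=r+3$. We prove this conjecture, and show that the same statement holds for $k=r+2$.

\begin{thm}\label{main}
Let $k\in\{r+2,r+3\}$ and $n\ge k$. Then $\EG_r(n,k)=f_r(n,k)$. The extremal $r$-graphs are exactly the following.
\begin{enumerate}
\item[(a)] If $m=r+1$: the union of $p$ cliques of size $k-1$ and one clique of size $r+1$ which together form a connected forest.
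\item[(b)] If $m\le r$: the union of a forest of $p$ cliques of size $k-1$, which has $m$ components, and $m-1$ further hyperedges. Each further hyperedge meets exactly two components, each of them in a single vertex or in a subset of one clique. These $m-1$ pairs of components form a tree.
\end{enumerate}
\end{thm}

The hypergraphs in (a) and (b) are the constructions of \cite{FKL2}. For $k=r+2$ the value already follows from these constructions and Theorem \ref{source}, so the new part is the characterization. For $k=r+1$ we improve the bound of Theorem \ref{source} whenever $r$ does not divide $n-1$.

\begin{thm}\label{r+1}
For every $n\ge1$ we have $\EG_r(n,r+1)=\max\left\{r\floor{\frac{n-1}{r}},\ n-r+1\right\}$.
\end{thm}

Since $\EG_r(n,k)=\binom nr$ for $n<k$, Theorems \ref{FKL}--\ref{r+1} determine $\EG_r(n,k)$ for all $n$, $r\ge3$ and $k\ge4$. We deduce Theorem \ref{main} from the following Hall-type condition for long cycles.

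\begin{thm}\label{hall}
Let $\h$ be a $2$-connected $n$-vertex $r$-graph in which $|N(S)|>|S|$ for every non-empty proper subset $S$ of $V(\h)$. Then $c(\h)\ge\min\{n,r+3\}$.
\end{thm}

Here $r+3$ cannot be increased. Take a clique $T$ of size $r+1$ and three more vertices $x_1,x_2,x_3$. Add one hyperedge containing all the $x_i$, and for each $i$ one hyperedge consisting of $x_i$ and $r-1$ vertices of $T$. The hypotheses hold with $n=r+4$, but no Berge cycle passes through all three $x_i$.

\vspace{2mm}

For $2$-connected $r$-graphs and large $n$, the maximum size was found by F\"uredi, Kostochka and Luo \cite{FKL3} for $k\ge4r$, and by Zhao, Gerbner and Zhou \cite{ZGZ} for $k\ge2r+2$. The latter authors asked what happens for smaller $k$. Kostochka and Luo \cite{KL} gave an upper bound for $4\le k<r$, and the analogous problem for paths in connected hypergraphs is treated in \cite{LL,ZBGTW,ZGZ}. We prove the following.

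\begin{thm}\label{2conn}
Let $5\le k\le2r$ and $t=\floor{\frac{k-1}2}$. There is a constant $C=C(r)$ such that every $2$-connected $n$-vertex $r$-graph $\h$ with $c(\h)<k$ satisfies
\[
e(\h)\le\frac{t(n-2)}{r-1}+C.
\]
If $k$ is odd, $k\le 2r-3$ and $n$ is sufficiently large, then $e(\h)\le\frac{t(n-2)}{r-1}$.
\end{thm}

In particular, $2$-connectivity roughly halves both bounds of Theorem \ref{source} when $r$ is large. The value $\frac{t(n-2)}{r-1}$ is attained whenever $n\ge2r$ and $r-1$ divides $n-2$, by a variant of a construction in \cite{ZBGTW}. Take two vertices $x,y$ and split the others into $(r-1)$-sets $S_i$. Inside each $S_i\cup\{x,y\}$ take $t$ hyperedges, including $S_i\cup\{x\}$ and $S_i\cup\{y\}$. This $r$-graph is $2$-connected, and a Berge cycle uses at most two of the groups, so it has length at most $2t$.

For $k=2r+1$ the maximum is $rn+O_r(1)$. The upper bound is the case $k=2r+2$ of \cite{ZGZ}, and the lower bound is given by all $r$-sets with at least $r-1$ vertices in a fixed $r$-set. Thus the best coefficient of $n$ is now known for every $k\ge5$. We do not determine the best additive constant in the remaining cases of Theorem \ref{2conn}, and we do not classify the extremal hypergraphs in Theorem \ref{r+1}.

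\vspace{2mm}

\textbf{Structure of the paper:} Section \ref{lemmas} contains three lemmas, from which Section \ref{sec:main} derives Theorems \ref{hall} and \ref{main}. Sections \ref{sec:r+1} and \ref{sec:2conn} are independent of these and contain the proofs of Theorems \ref{r+1} and \ref{2conn}.

\section{Basic Lemmas}\label{lemmas}

A \emph{core} is a set $T$ of $r+1$ or $r+2$ vertices together with a family $\F$ of $|T|-1$ hyperedges inside $T$, such that every vertex of $T$ lies in at least two members of $\F$. The last condition is automatic when $|T|=r+1$, and in that case the next lemma is \cite[Lemma 1]{EGMSTZ}.

\begin{lem}\label{hamcon}
In a core $(T,\F)$, all pairs of vertices but at most one are joined by a Berge path using all of $T$ and $\F$. Every pair is joined by a Berge path of length at least $r$ with hyperedges in $\F$.
\end{lem}

\begin{proof}
We use the bipartite closure of Bondy and Chv\'atal \cite{BC}: in a bipartite graph with both classes of size $s$, joining two nodes from different classes whose degree sum is at least $s+1$ does not change whether the graph is Hamiltonian.

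Fix $u,w\in T$ and let $s=|T|$. Take the incidence graph of $\F\cup\{\{u,w\}\}$, and add edges between $T$ and $\F$ by this rule for as long as possible. If $T$ becomes completely joined to $\F$, then the graph is Hamiltonian, and we obtain the required path from $u$ to $w$.

Otherwise, each remaining non-adjacent pair $v\in T$, $f\in\F$ has $d(v)+d(f)\le s$. This forces $s=r+2$, $d(v)=2$ and $d(f)=r$; in particular $v\notin\{u,w\}$. The complements of these hyperedges $f$ form a simple graph on the $r$-set $T\setminus\{u,w\}$, in which every non-isolated vertex has degree $|\F|-2=r-1$. This graph is complete, so $\binom r2\le r+1$ and $r=3$. Thus $T=\{u,w,x_1,x_2,x_3\}$, and $\F$ contains the three sets $\{u,w,x_i\}$. Its fourth member must be $\{x_1,x_2,x_3\}$. The pair $\{u,w\}$ is determined by $\F$, and it is joined by a Berge path of length $3$ through $x_1$ and $x_2$.
\end{proof}

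If $P=e_1v_1e_2v_2\ldots$ is a path of $\Gamma$ and $v_i\in e_1$, then the \emph{rotation} of $P$ at $i$ is the path
\[
P_i=e_iv_{i-1}e_{i-1}\ldots v_1e_1v_ie_{i+1}\ldots.
\]
Note that in this situation $\h$ has a Berge cycle of length $i$, provided $i\ge2$. The idea of rotating paths which follow an injection from vertices to hyperedges is taken from \cite{EGMSTZ}.

\begin{lem}\label{findcore}
Suppose that $V(\h)\neq\emptyset$, that $c(\h)\le r+2$, and that there is an injection $\phi:V(\h)\to E(\h)$ with $v\in\phi(v)$ for every $v$. Then $\h$ contains a core.
\end{lem}

\begin{proof}
Call a path $e_1v_1\ldots e_lv_l$ \emph{matched} if some injection of this kind sends each $v_i$ to $e_i$. Rotations of matched paths are matched. Fix a longest matched path, let $U$ be the set of its first $\min\{l,r+2\}$ vertices, and let $\P$ be the set of paths obtainable from it by repeated rotations. Let $\F$ be the set of first hyperedges of paths in $\P$.

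The first hyperedge of a longest matched path contains no vertex $u$ off the path, since otherwise we could put $\phi(u)u$ in front, where $\phi$ is the injection belonging to the path. It contains no $v_i$ with $i>r+2$ either. Hence rotations preserve $U$, and all members of $\F$ lie in $U$. Each $P\in\P$ has $r$ rotations (counting $P_1=P$), so $|\F|\ge r$ and $|U|\ge r+1$.

If $|U|=r+1$, we have a core. Suppose $|U|=r+2$ and $|\F|\ge r+1$, and take $r+1$ members of $\F$. Either they form a core, or some vertex of $U$ lies in at most one of them, and deleting it leaves a core.

It remains to exclude $|\F|=r$. In this case, for every $P\in\P$ we have $v_i\in e_1$ if and only if $e_i\in\F$. So the first hyperedge of $P$ is the set of vertices which immediately follow members of $\F$ on $P$. Suppose $v_i,v_{i+1}\in e_1$. Every hyperedge is followed by the same vertex in $P_i$ and in $P_{i+1}$, except that $e_1,e_{i+1}\in\F$ exchange their successors. Hence $P_i$ and $P_{i+1}$ have the same first hyperedge, that is $e_i=e_{i+1}$, which is impossible.

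So $e_1$ contains no two consecutive vertices of $P$, and $2r-1\le r+2$. Therefore $r=3$, and the first hyperedge of every path in $\P$ consists of its first, third and fifth vertices. Now $P_5$ shows that $e_5=\{v_4,v_2,v_5\}$, while $(P_3)_5$ shows that $e_5=\{v_4,v_1,v_5\}$, a contradiction.
\end{proof}

An \emph{ear} of a set $T\subseteq V(\h)$ is a Berge path with two distinct ends in $T$ and all other vertices outside $T$. An ear of length at least $2$ uses no hyperedge contained in $T$.

\begin{lem}\label{ear}
Let $\h$ be $2$-connected and $|T|\ge2$. Suppose that every pair of vertices outside $T$ meets at least three hyperedges. If some hyperedge has two vertices outside $T$, then $T$ has an ear of length at least $3$.
\end{lem}

\begin{proof}
Suppose that all ears have length at most $2$. We first prove the following.
\begin{quote}
$(*)$ If $a\,g\,x\,h\,b$ is an ear and $y\in h\setminus(T\cup\{x\})$, then $y\notin g$, $g\cap T=\{a\}$, and some hyperedge $g'\notin\{g,h\}$ contains $y$ and $a$.
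\end{quote}
Assume $y\in g$. A third hyperedge $f$ meets $\{x,y\}$, and by symmetry $x\in f$. Take a shortest path $W$ in $\Gamma-x$ from $f$ to $T\cup\{g,h,y\}$, and let $z$ be its last node. If $z\in\{g,y\}$, go from $a$ through $g$ to $z$, back along $W$ to $f$, and then along $f\,x\,h\,b$. The case $z=h$ is symmetric. If $z\in T$, we may assume by symmetry that $z\ne b$; go back along $W$ to $f$ and then along $f\,x\,g\,y\,h\,b$. Each of these ears has length at least $3$, so $y\notin g$.

Now take a shortest path $W$ in $\Gamma-h$ from $y$ to $T\cup\{g,x\}$, with last node $z$. It contains a hyperedge other than $g$. If $z\in\{g,x\}$, then going from $a$ through $g$ to $z$, back along $W$, and then along $y\,h\,b$ gives an ear of length at least $3$. So $z\in T$. If $g$ had a vertex $a'\in T\setminus\{z\}$, then $a'\,g\,x\,h\,y$ followed by $W$ would be too long an ear. Thus $g\cap T=\{a\}$ and $z=a$. Finally, $b\,h\,y$ followed by $W$ is an ear, so $W=y\,g'\,a$. This proves $(*)$.

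Let $h$ be a hyperedge with two vertices $x,y$ outside $T$. Adding a new node joined to all of $T$ keeps $\Gamma$ $2$-connected, so some cycle contains this node and the edge $xh$. This gives an ear $a\,g\,x\,h\,b$. Take $g'$ as in $(*)$. Since $g\cap T=\{a\}$ and $r\ge3$, there is a vertex $y'\in g\setminus(T\cup\{x\})$. By $(*)$ for the reversed ear, $y'\ne y$, and some $h'\notin\{g,h\}$ contains $y'$ and $b$. If $g'\ne h'$, then $a\,g'\,y\,h\,x\,g\,y'\,h'\,b$ is an ear. If $g'=h'$, then $b\,g'\,y\,h\,x\,g\,a$ is an ear. Both are too long.
\end{proof}

\section{Proof of Theorems \ref{hall} and \ref{main} ($k=r+2$ and $k=r+3$)}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{hall}]
We may assume $c(\h)\le r+2$. The hypothesis implies $e(\h)\ge n$, so Hall's theorem provides an injection as in Lemma \ref{findcore}. Choose a core $(T,\F)$ with $T$ as large as possible. If $T=V(\h)$, there is a hyperedge outside $\F$. By Lemma \ref{hamcon}, some two of its vertices are joined by a Berge path using all of $T$ and $\F$, so $c(\h)=n$.

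Suppose there is a vertex $x\notin T$. By Lemma \ref{hamcon}, an ear of length at least $3$ would give $c(\h)\ge r+3$. So by Lemma \ref{ear}, every hyperedge has at most one vertex outside $T$. Hence $x$ lies in two hyperedges $g,h\subseteq T\cup\{x\}$.

Let $|T|=r+2$. Fix $a\in g\setminus h$. There are $r-1\ge2$ choices of $b\in h\cap T$, and for one of them Lemma \ref{hamcon} gives a Berge path of length $r+1$ from $a$ to $b$. With $a\,g\,x\,h\,b$ it forms a Berge cycle of length $r+3$, a contradiction.

Let $|T|=r+1$. One vertex of $T$ lies in all members of $\F$, and each of the others is missed by exactly one member. At most one vertex of $T$ lies outside $g\cup h$. Remove from $\F$ the member missing this vertex, or an arbitrary member if there is no such vertex or member. Then add $g$ and $h$. Every vertex of $T\cup\{x\}$ lies in at least two of the resulting $r+1$ hyperedges, so we have a larger core, a contradiction.
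\end{proof}

We turn to Theorem \ref{main}. Let $k\in\{r+2,r+3\}$, and define the \emph{excess} of $\h$ as $\sigma(\h)=e(\h)-|V(\h)|+1$.

\begin{claim}\label{forest}
If $V(\h)\ne\emptyset$ and $c(\h)<k$, then there is a possibly empty forest $V_1,\ldots,V_q$ with $r+1\le|V_i|\le k-1$ for all $i$ and $\sigma(\h)\le\sum_i\sigma(\h[V_i])$.
\end{claim}

\begin{proof}
We use induction on $n=|V(\h)|$. If $n\le r$, then $\sigma(\h)\le0$. If $r+1\le n\le k-1$, take $V_1=V(\h)$. If $n\ge k$, then $c(\h)<\min\{n,r+3\}$, so a hypothesis of Theorem \ref{hall} fails.

If $|N(S)|\le|S|$ for a non-empty proper subset $S$, then $\sigma(\h)\le\sigma(\h-S)$, and we apply induction. Otherwise $\h$ is not $2$-connected. Then $V(\h)$ is the union of two non-empty proper subsets $V',V''$ of one of two kinds. Either they share exactly one vertex and each hyperedge lies in one of them, or they are disjoint and at most one hyperedge meets both. In both cases $\sigma(\h)\le\sigma(\h[V'])+\sigma(\h[V''])$, and we take the union of the two forests given by induction.
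\end{proof}

\subsection*{The upper bound}

Let $\h$ have $n\ge k$ vertices and $c(\h)<k$. Suppose the forest of Claim \ref{forest} has $\alpha$ members of size $r+2$ and $\beta$ members of size $r+1$. Their excesses are at most $\binom{r+1}2$ and $1$ respectively, with equality only for cliques. Since they form a forest,
\[
\sigma(\h)\le\alpha\binom{r+1}2+\beta\qquad\text{and}\qquad\alpha(r+1)+\beta r\le n-1=p(k-2)+m-1 .
\]

If $k=r+2$, then $\alpha=0$, and $\sigma(\h)\le\beta\le p=f_r(n,k)-n+1$.

If $k=r+3$, then $f_r(n,k)-n+1=p\binom{r+1}2+\varepsilon$, where $\varepsilon=1$ if $m=r+1$ and $\varepsilon=0$ otherwise. We have $\alpha\le p$. If $\alpha=p$, then $\beta\le\varepsilon$. If $\alpha=p-d$ with $d\ge1$, then $\beta\le\frac{d(r+1)+r}{r}\le3d<d\binom{r+1}2$.

In both cases $e(\h)\le f_r(n,k)$. Equality forces the forest to consist of $p$ cliques of size $k-1$, together with one clique of size $r+1$ when $m=r+1$.

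\subsection*{The extremal hypergraphs}

Suppose equality holds. If $m=r+1$, the forest is connected and its cliques already contain $f_r(n,k)$ hyperedges, so (a) holds. Let $m\le r$. The forest has $m$ components, and there are $m-1$ further hyperedges.

Any two vertices of a clique of size $k-1$ are joined by a Berge path of length $k-2$ inside it: order the clique from one to the other, and use cyclic intervals of length $r$. If a further hyperedge contained two vertices of one component which do not lie in a common clique, we would get a Berge cycle of length at least $2(k-2)+1\ge k$. So a further hyperedge meets each component in at most one vertex or in a subset of one clique. In particular, it meets at least two components.

Let $\Lambda$ be the bipartite graph which joins each further hyperedge to the components it meets. Suppose $h,K,h'$ are consecutive on a cycle of $\Lambda$, where $K$ is a component. Then $h\cap K$ and $h'\cap K$ are the same single vertex. Indeed, otherwise the cycle gives a Berge cycle which uses at least $k-2$ hyperedges in $K$, as well as $h$ and $h'$. Hence, in a $2$-connected block of $\Lambda$, all hyperedges adjacent to a given component meet it in the same single vertex.

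We deduce that every further hyperedge $h$ is a cut node of $\Lambda$. If not, then $h$ and all its neighbours lie in one $2$-connected block, so $h$ meets $r$ different components. As $m\le r$, these are all the components. Any other hyperedge of the block is then contained in $h$, which is impossible.

Delete the $m-1$ further hyperedges from $\Lambda$ one at a time, in any order. Each deletion increases the number of connected components, and this number ends at $m$. So $\Lambda$ is connected, and each deletion increases the number by exactly one. Deleting $h$ last shows that $h$ has degree $2$. Thus $\Lambda$ is a tree and (b) holds.

Conversely, the $r$-graphs in (a) and (b) have $f_r(n,k)$ hyperedges. In (b) a Berge cycle cannot pass from one component to another, so in both cases its vertices lie in one clique, and its length is less than $k$. Such $r$-graphs exist: let all cliques share one vertex, and in (b) join each of the $m-1$ remaining vertices to $r-1$ vertices of a clique. This completes the proof of Theorem \ref{main}. \qed

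\section{Proof of Theorem \ref{r+1} ($k=r+1$)}\label{sec:r+1}

Let $g(n)=\max\{r\floor{\frac{n-1}r},n-r+1\}$. For the lower bound, take $\floor{\frac{n-1}r}$ sets of size $r+1$ which share one vertex and are otherwise disjoint, and put $r$ hyperedges in each. Alternatively, for $n\ge r$, take all $r$-sets containing a fixed $(r-1)$-set. Neither $r$-graph has a Berge cycle longer than $r$.

The upper bound rests on the next lemma. Its proof adapts the rotation argument used in \cite{GLSZ} for $k\le r$.

\begin{lem}\label{sparse}
If $\h$ has at least $r$ vertices and $c(\h)\le r$, then some $r$ vertices meet at most $r$ hyperedges in total, or some $r-1$ vertices meet at most one hyperedge in total.
\end{lem}

Given the lemma, we use induction on $n$, the cases $n\le r$ being trivial. Let $n>r$, and delete the vertices given by the lemma. In the first case $e(\h)\le g(n-r)+r=g(n)$. In the second case $e(\h)\le g(n-r+1)+1\le n-r+1\le g(n)$, since $g(j)\le j-1$ for all $j\ge1$. This proves Theorem \ref{r+1}.

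\subsection*{Proof of Lemma \ref{sparse}}

Suppose that neither conclusion holds. A \emph{chain} is a path $P=e_1v_1e_2\ldots v_{l-1}e_l$ of $\Gamma$ whose ends are hyperedges; let $V(P)=\{v_1,\ldots,v_{l-1}\}$. Fix a longest chain, of length $l$, and let $\F$ be the set of its first $\min\{l,r\}$ hyperedges. Let $\P$ be the set of all longest chains which begin with the members of $\F$ in some order. Call a vertex \emph{closed} if all hyperedges containing it belong to $\F$, and let $S$ be the set of closed vertices. By assumption $|S|\le r-1$.

\begin{claim}\label{closed}
If $P\in\P$, then $e_1\setminus V(P)\subseteq S$. If $v_i\in e_1$, then $i\le r$ and $P_i\in\P$.
\end{claim}

\begin{proof}
A vertex of $e_1\setminus V(P)$ lies in no hyperedge off $P$, because $P$ is longest. If it lies in $e_j$ with $j>r$, we get a Berge cycle of length $j$. Likewise, $v_i\in e_1$ with $i>r$ gives a Berge cycle of length $i$.
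\end{proof}

In particular $l\ge2$. Call $P\in\P$ \emph{optimal} if $w=|e_1\setminus V(P)|$ is as small as possible. For an optimal $P$, put
\[
W_i=e_i\setminus V(P),\qquad I=\{i: v_i\in e_1,\ W_i\ne\emptyset\},\qquad\omega=\max\{w,1\}.
\]
If $w\ge1$, then the rotations $P_i$ show that $|W_i|\ge w$ whenever $v_i\in e_1$. If $w=0$, then $e_1=\{v_1,\ldots,v_r\}$. Claim \ref{closed} for $P_i$ then gives $e_i\cap V(P)\subseteq e_1$ for $2\le i\le r$, so $I=\{2,\ldots,r\}$. In both cases $I\neq\emptyset$, $|I|=r-\omega$, and for every $i\in I$ we have $|W_i|\ge\omega$ and $W_i\subseteq S$.

\begin{claim}\label{meet}
Let $i<j$ belong to $I$, and let $u\in W_i\cap W_j$. Then $v_i$ and $v_{j-1}$ are closed. If $j=i+1$ and $i\ge2$, then $v_{i-1}$ is closed too.
\end{claim}

\begin{proof}
The following chains belong to $\P$, and omit $v_i$, $v_{j-1}$ and $v_{i-1}$ respectively:
\begin{align*}
&e_{i+1}v_{i+1}\ldots e_j\,u\,e_iv_{i-1}\ldots e_1\,v_j\,e_{j+1}\ldots e_l,\\
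&e_{j-1}v_{j-2}\ldots e_{i+1}\,v_i\,e_1v_1\ldots e_i\,u\,e_j\ldots e_l&&\text{if } j\ge i+2,\\
&e_{i-1}v_{i-2}\ldots e_1\,v_i\,e_i\,u\,e_{i+1}\ldots e_l&&\text{if } j=i+1,\ i\ge2.
\end{align*}
In each case the omitted vertex lies in the first hyperedge, so Claim \ref{closed} applies.
\end{proof}

Let $J$ be the set of $i\in I$ such that $W_i$ meets some $W_j$ with $j\in I$, $j>i$. Define $J'$ in the same way with $j<i$. The sets $W_i$ with $i\in I\setminus J$ are pairwise disjoint, and there is at least one. By Claim \ref{meet},
\[
r-1\ge|S|\ge|J|+\omega|I\setminus J|=r-1+(\omega-1)(|I\setminus J|-1).
\]
So equality holds throughout, and the same is true with $J'$ in place of $J$. It follows that $|S|=r-1$ and
\begin{equation}\label{tight}
S\cap V(P)=\{v_i:i\in J\}=\{v_{j-1}:j\in J'\}.
\end{equation}
Moreover, $S\setminus V(P)$ is the disjoint union of the sets $W_j$ with $j\in I\setminus J'$, and each of them has size $\omega$.

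\begin{claim}\label{noclosed}
An optimal chain passes through no closed vertex.
\end{claim}

\begin{proof}
Suppose $J\ne\emptyset$, and let $i=\min J$. By \eqref{tight} we have $i+1\in J'$, and by the choice of $i$ the set $W_{i+1}$ meets $W_i$. If $i\ge2$, then Claim \ref{meet} and \eqref{tight} give $i-1\in J$, a contradiction. So $i=1$, and hence $w\ge1$. This shows that if an optimal chain passes through a closed vertex, then its first vertex is closed.

If $j\in I\setminus J'$ and $j>1$, then $|W_j|=w$, so $P_j$ is optimal. It has the same vertices as $P$, but its first vertex $v_{j-1}$ is not closed, which is impossible. Therefore $I\setminus J'=\{1\}$ and $S\setminus V(P)=W_1$. By \eqref{tight}, $j-1\in J\subseteq I$ for every $j\in I\setminus\{1\}$. Hence $I=\{1,\ldots,s\}$ and $J=\{1,\ldots,s-1\}$, where $s=r-w\ge2$. Thus $e_1=S\cup\{v_s\}$.

Since $W_2\subseteq S\setminus V(P)=W_1$, the chain $P_2=e_2v_1e_1v_2\ldots$ is also optimal, and it has the same sequence of vertices. The same argument gives $e_2=S\cup\{v_s\}=e_1$, a contradiction.
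\end{proof}

So $J=J'=\emptyset$, and $S$ is the disjoint union of the sets $W_i$, $i\in I$. Every $u\in W_i$ has degree one. Indeed, write $P_i=e'_1v'_1e'_2\ldots$, and suppose that $u$ also lies in $e'_j\in\F$ with $j\ge2$. Then the chain $e'_{j-1}v'_{j-2}\ldots e'_1\,u\,e'_j\ldots e'_l$ belongs to $\P$ and shows that $v'_{j-1}$ is closed, contrary to Claim \ref{noclosed}.

If $|I|=1$, then the $r-1$ vertices of $S$ meet only one hyperedge, which we excluded. Hence $\omega=1$. So $S$ consists of $r-1$ vertices of degree one, lying in the distinct hyperedges of $\F^*=\{e_i:i\in I\}\subseteq\F$. Note that $e_l\notin\F^*$. There is no other vertex of degree one, since together with $S$ it would meet at most $r$ hyperedges. Therefore $S$ and $\F^*$ do not depend on the longest chain we started with.

Now apply all of this to the reverse of $P$. The $r-1$ members of $\F^*$ lie among both the first $r$ and the last $r$ hyperedges of $P$, so $l\le r+1$. Also, by Claim \ref{closed}, an end of $P$ which is not in $\F^*$ is contained in $V(P)$. If $l\le r$, this fails for $e_l$, because $|V(P)|<r$. If $l=r+1$, then neither $e_1$ nor $e_l$ is in $\F^*$, so $e_1=V(P)=e_l$. This contradiction proves the lemma. \qed

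\section{Proof of Theorem \ref{2conn} (the $2$-connected case)}\label{sec:2conn}

Here $2\le t\le r-1$ and $\h$ is $2$-connected. For a set $Y$ of nodes, let $v(Y)$ and $e(Y)$ be the numbers of vertices and hyperedges in it. We identify a path with its set of nodes.

A \emph{piece} is a connected set $Z$ of nodes with $v(Z)\ge1$ whose neighbours outside $Z$ form a set $A\subseteq V(\h)$ with $|A|\ge2$. A \emph{link} is a path between two distinct vertices of $A$ whose interior lies in $Z$. Let $\lambda(a,b)$ be the greatest length of a link between $a$ and $b$. The piece is \emph{short} if
\begin{equation}\label{short}
\lambda(a_1,a_2)+\cdots+\lambda(a_{s-1},a_s)+\lambda(a_s,a_1)\le2t+1
\end{equation}
for all $s\ge2$ and all distinct $a_1,\ldots,a_s\in A$.

\begin{lem}\label{piece}
Every short piece $Z$ satisfies $e(Z)\le\frac{t}{r-1}v(Z)$. If in addition all its links have length less than $t$, then $e(Z)\le\frac{t-1}{r-2}v(Z)$.
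\end{lem}

\subsection*{Deduction of the theorem}

Let $c(\h)<k$, so that $c(\h)\le2t+1$. Dirac \cite{Dirac} proved that a $2$-connected graph containing a path with $j$ edges contains a cycle with at least $\sqrt{2j}$ edges. So there is a number $K=K(r)>r$ such that every path of $\Gamma$ has at most $K$ nodes.

We use a standard argument for graphs of bounded tree-depth (see \cite{NO}). Take a depth-first search tree of $\Gamma$. It has depth at most $K$, and every edge of $\Gamma$ joins a node to one of its ancestors. Call two children of a node \emph{alike} if their subtrees induce isomorphic subgraphs of $\Gamma$, by an isomorphism which sends vertices to vertices and preserves adjacency to each common ancestor. Subtrees of bounded size fall into boundedly many classes. So if no node has $K+1$ alike children, then by induction on the height every subtree has bounded size, and $\Gamma$ has at most $n_0=n_0(r)$ nodes.

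If $\Gamma$ is larger, we obtain $K+1$ disjoint isomorphic subtrees with the same outside neighbourhood $A$, where $2\le|A|\le K$. The nodes of $A$ have degree greater than $r$, so they are vertices. Each subtree contains a vertex, since hyperedges are not repeated. Thus the subtrees are pieces. They are short, because the links in \eqref{short} can be taken in different copies and then form a Berge cycle.

Deleting one copy leaves an $r$-graph. It is still $2$-connected: after any node is removed, a path through the deleted copy can be rerouted through an untouched copy. Repeat this until at most $n_0$ nodes remain. Lemma \ref{piece} gives $e(\h)\le\frac{t}{r-1}n+n_0$, which proves the first statement.

Now let $k=2t+1$ with $t\le r-2$. If all links of all deleted pieces have length less than $t$, then $e(\h)\le\frac{t-1}{r-2}n+n_0$. This is at most $\frac{t(n-2)}{r-1}$ for large $n$. Otherwise some two vertices $x,y$ are joined by $K+1$ internally disjoint Berge paths of length at least $t$. Any Berge path from $x$ to $y$ avoids the interior of one of these, so its length is at most $k-1-t=t$. Hence every component of $\Gamma-\{x,y\}$ is a short piece. Summing Lemma \ref{piece} over these components gives $e(\h)\le\frac{t(n-2)}{r-1}$. \qed

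\subsection*{Proof of Lemma \ref{piece}}

We grow a link from both ends, keeping a dense set of nodes between the two parts. This is in the spirit of the results of Erd\H{o}s and Gallai \cite{EG} and Fan \cite{Fan} on long paths between two given vertices of a graph.

Let $\rho=\frac t{r-1}$ for the first statement and $\rho=\frac{t-1}{r-2}$ for the second, and suppose that $e(Z)>\rho\,v(Z)$. We have $0<\rho\le1$, and
\begin{equation}\label{rho}
\rho(r-j)\ge t+1-j\qquad\text{for all } j\ge2.
\end{equation}
For the first statement, \eqref{rho} also holds with $j=1$.

Two vertices of $A$ are \emph{twins} if only one hyperedge of $Z$ meets the pair. This divides $A$ into classes. Twins have the same neighbour in $Z$ and have $\lambda=1$, while vertices from different classes have $\lambda\ge2$. If $a_1,\ldots,a_s$ come from $s\ge2$ different classes, of sizes $d_1,\ldots,d_s$, then listing each class consecutively in \eqref{short} gives
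\begin{equation}\label{classes}
\lambda(a_1,a_2)+\cdots+\lambda(a_s,a_1)+\sum_i(d_i-1)\le2t+1.
\end{equation}

Choose $y$ in a largest class, and let $B$ be the union of the other classes. If $y$ has no twin, let $Q_0$ be the one-node path $y$. Otherwise let $Q_0=y\,h_0$, where $h_0$ is the hyperedge of $Z$ containing $y$.

Consider quadruples $(P,Q,X,M)$ of the following kind. The path $Q$ begins with $Q_0$, and $P$ is either empty or a path starting at a vertex of $B$. These paths are disjoint, and lie in $Z$ apart from their first nodes. The set $X\subseteq Z$ is disjoint from both, and $M$ is a set of hyperedges in $X$. The \emph{targets} are the vertices of $B$ if $P$ is empty; otherwise the only target is the last node of $P$. A \emph{route} is a path from the last node $q$ of $Q$ to a target, with interior in $X$. The quadruple is a \emph{frame} if $M\ne\emptyset$ and the following hold.
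\begin{enumerate}
\item[(F1)] Every member of $M$ lies on a route.
\item[(F2)] Every $h\in M$ is contained in $A\cup P\cup Q\cup X$, and $y\notin h$ unless $Q=y$.
\item[(F3)] The \emph{value} $e(P\cup Q)+|M|-\rho\,v\big((P\cup Q\cup X)\cap Z\big)$ is positive.
\end{enumerate}
The \emph{size} of the frame is $e(P\cup Q)+|M|$.

Take $P$ empty, $Q=Q_0$, $X=Z\setminus Q_0$, and let $M$ consist of all hyperedges in $X$. We check that this is a frame. The set $M$ is non-empty because a vertex of $Z$ has degree at least $2$, and (F2) and (F3) are clear. By $2$-connectivity, each $h\in M$ lies on a link. If $y$ is not an end of this link, go from $y$ through $Z$ until the link is first met, and continue along it through $h$. So $h$ lies on a link starting at $y$. This link begins with $Q_0$. Its other end is in $B$, since a link between twins contains only one hyperedge. This gives (F1).

\begin{claim}\label{split}
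Let $(P,Q,X,M)$ be a frame, and let $x$ be a target or a node of $X$ adjacent to a target. Let $D$ be the union of all paths from $q$ to $x$ with interior in $X$. If $D\cap X\ne\emptyset$ and $M\not\subseteq D$, then there is a frame $(P,Q',X',M')$ such that $Q'$ begins with $Q$, $X'\subsetneq X$ and $M'\subseteq M$.
\end{claim}

\begin{proof}
Let $G$ be the subgraph of $\Gamma$ induced by $X\cup\{q,x\}$. Then $D$ is the block of $G+qx$ containing $qx$, so each component of $G-D$ has at most one neighbour in $D$. A route which enters such a component therefore stays in it until it reaches a target.

Let $Y$ be a component of $G-D$ containing a member of $M$. By (F1), it has a neighbour $z\in D\cap(X\cup\{q\})$. Extend $Q$ to a path $Q'$ ending at $z$, following a path from $q$ to $x$ in $D$. Consider
\[
\Phi_1=(P,Q',Y,M\cap Y)\qquad\text{and}\qquad\Phi_2=\big(P,Q,X\setminus Y,M\setminus(Y\cup\{z\})\big).
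\]
Both satisfy (F1). For $\Phi_1$, use the parts of the old routes from $z$ onwards. For $\Phi_2$, a member of $D$ lies on a path from $q$ to $x$ in $D$, which is a route or extends to one, and the old route of any other member avoids $Y$. Both satisfy (F2), because $z$ is the only neighbour of $Y$ in $G$. Note here that if $Q=y$ and $Q'\ne y$, then $y$ has no neighbour in $Y$.

If $M\subseteq Y\cup\{z\}$, then the value of $\Phi_1$ is at least that of the given frame, so $\Phi_1$ is a frame. Assume now that $M\not\subseteq Y\cup\{z\}$ and that the value of $\Phi_1$ is not positive. On $P$ and $Q'$, each vertex of $Z$ is preceded by a hyperedge, and $\rho\le1$. Hence
\[
e(P\cup Q')-\rho\,v\big((P\cup Q')\cap Z\big)\ge|M\cap\{z\}|.
\]
It follows that $|M\cap(Y\cup\{z\})|\le\rho\,v(Y)$. So the value of $\Phi_2$ is at least that of the given frame, and $\Phi_2$ is a frame. Finally, both $Y$ and $X\setminus Y$ are proper subsets of $X$.
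\end{proof}

Among the frames with $P$ empty, choose $(\emptyset,Q_1,X_1,M_1)$ with $X_1$ smallest. Let $B'\subseteq B$ be the set of ends of its routes with non-empty interior. Then $B'$ is a non-empty union of classes, and it contains every vertex of $B$ lying in a member of $M_1$. By Claim \ref{split} with $x=b$, the quadruple $(b,Q_1,X_1,M_1)$ is a frame for every $b\in B'$.

Let $b_1,\ldots,b_s$ represent the classes in $B'$, and let $d$ be the largest size of these classes. Put
\[
\beta=s+d-1,\qquad\ell=t+1-\beta.
\]
The class of $y$ has size at least $d$. So \eqref{classes}, applied to $y,b_1,\ldots,b_s$, gives
\[
\lambda(y,b_1)+\lambda(y,b_s)\le2t+1-2(s-1)-2(d-1)=2\ell+1.
\]
Hence we can fix $b\in B'$ with $2\le\lambda(y,b)\le\ell$. Put $L=\ell+1$ if $\rho(r-\beta)\ge\ell$, and $L=\ell$ otherwise. By \eqref{rho}, the second case arises only for the second statement of the lemma with $\beta=1$, and then $L=t$. In both cases
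\begin{equation}\label{L}
\lambda(y,b)<L.
\end{equation}
Call a frame \emph{admissible} if $P$ starts at $b$ and $M\subseteq M_1$.

\begin{claim}\label{size}
If an admissible frame has size less than $L$, then $L=\ell+1$, $Q=y$, $e(P)=\ell-1$, and $M$ consists of a single hyperedge $f$. This hyperedge contains $y$, $B'$ and all vertices of $P$.
\end{claim}

\begin{proof}
Let $\nu=v((P\cup Q\cup X)\cap Z)$ and $h\in M$. The hyperedge $h$ meets at most one class of size greater than one, so it has at most $\beta$ vertices in $B$. It contains no twin of $y$. By (F2) we get $\nu\ge r-\beta-1$. By (F3) and \eqref{rho}, the size is greater than $\rho\nu\ge\ell-1$. So the size is $\ell$ and $L=\ell+1$.

Now $\rho\nu<\ell\le\rho(r-\beta)$, so $\nu=r-\beta-1$. Thus $h$ contains $y$, exactly $\beta$ vertices of $B'$, and all the $\nu$ vertices counted above. By (F2) we have $Q=y$, so there are no twins and $|B'|=\beta$. This determines $h$, so $|M|=1$.
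\end{proof}

Since $\ell\ge2$, Claim \ref{size} shows that $(b,Q_1,X_1,M_1)$ has size at least $L$. Among the admissible frames of size at least $L$, choose $(P,Q,X,M)$ with $X$ smallest. For each $h\in M$ fix a route $R_h$ through $h$. Together with $P$ and $Q$ it forms a link from $y$ to $b$, so \eqref{L} implies $|M|\ge2$.

Let $x$ be the last but one node of one of the routes $R_h$, and define $D$ as in Claim \ref{split}. If $M\subseteq D$, then $(Px,Q,X\setminus\{x\},M\setminus\{x\})$ is an admissible frame of at least the same size, contrary to the choice of $X$. So $M\not\subseteq D$. Claim \ref{split} gives an admissible frame with the same $P$ and a smaller $X$, and its size must be less than $L$.

By Claim \ref{size}, we have $Q=y$ and $e(P)=\ell-1$, and some $f\in M$ contains $y$, $B'$ and all vertices of $P$. In particular there are no twins, and $|B'|=\beta$. As $\lambda(y,b)\le\ell$, the only hyperedge in the interior of $R_h$ is $h$. Let $z_0$ be the last node of $P$.

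\vspace{2mm}

\textbf{Case 1: $z_0$ is a hyperedge.} Then $R_h=y\,h\,u_h\,z_0$ for some vertex $u_h$. If all the $u_h$ were equal, they would equal $x$, and we would have $M\subseteq D$. So $u_h\ne u_f$ for some $h\in M$. Follow $P$ from $b$ to the vertex preceding $z_0$, and continue with $f\,u_f\,z_0\,u_h\,h\,y$. This is a link of length $\ell+1$, a contradiction.

\vspace{2mm}

\textbf{Case 2: $z_0$ is a vertex.} Take $h\in M\setminus\{f\}$. The route $R_h$ and the path $P$ form a link
\[
R=v_0g_1v_1\ldots g_\ell v_\ell,\qquad v_0=y,\quad g_1=h,\quad v_\ell=b.
\]
The hyperedge $f$ is not on $R$ and contains every $v_i$. Choose $u\in h\setminus f$. Since $h\cap A\subseteq B'\cup\{y\}\subseteq f$, the vertex $u$ lies in $Z\setminus R$. Let $W$ be a shortest path in $\Gamma-h$ from $u$ to $R\cup A\cup\{f\}$, and let $z$ be its last node. All other nodes of $W$ lie in $Z$.

If $z\in R\cup\{f\}$, we find a link from $y$ to $b$ of length at least $\ell+1$, which is impossible.
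\begin{itemize}
\item If $z=y$, go back along $W$ to $u$, then along $u\,h\,v_1$, and then along $R$.
\item If $z\in\{f,v_1\}$, go along $y\,h\,u$ and $W$, and continue from $v_1$ along $R$.
\item If $z\in\{g_i,v_i\}$ with $i\ge2$, go along $y\,f\,v_{i-1}g_{i-1}\ldots v_1\,h\,u$ and $W$, and continue from $z$ along $R$.
\end{itemize}

So $z\in A\setminus\{y,b\}$. Go back along $W$ from $z$ to $u$, and continue either with $h\,v_1\ldots v_\ell$ or with $h\,v_1\ldots v_{\ell-1}\,f\,y$. These two links show that $\lambda(z,b)\ge\ell+1$ and $\lambda(y,z)\ge\ell+1$. Apply \eqref{short} to $y,z,b$, followed by the vertices of $B'\setminus\{z,b\}$. The sum has at least $\beta+1$ terms, and each is at least $2$. It is therefore at least
\[
2(\ell+1)+2(\beta-1)=2t+2.
\]
This contradiction completes the proof of Lemma \ref{piece}, and with it the proof of Theorem \ref{2conn}. \qed

\end{document}
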